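\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bir}{\mathsf{Birk}}
\newcommand{\heap}{\mathsf{Heap}}
\newcommand{\sort}{\mathsf{sort}_c}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof that $c$-Birkhoff polytopes are order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

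\begin{document}

\begin{abstract}
Answering a question of Davis and Sagan, Banaian, Chepuri, Gunawan, and Pan
proved that the convex hull of the permutation matrices of the $c$-singletons
is unimodularly equivalent to the order polytope of a heap, for every Coxeter
element $c$ of the symmetric group. We give a short proof of their theorem.
Each element of the heap changes a permutation matrix by a fixed matrix with
four nonzero entries, and these matrices are already in echelon form. The same
method determines all reduced words for which the analogous statement holds.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Birkhoff polytope} is the convex hull of all permutation matrices of
a given size, and any family of permutations spans a subpolytope of it. Davis
and Sagan \cite{DS18} considered families defined by pattern avoidance. For the
patterns $132$ and $312$ they obtained a polytope whose normalized volume
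agrees with that of an order polytope, and they asked whether a unimodular
equivalence explains this \cite[Question~5.1]{DS18}.

The permutations avoiding $132$ and $312$ belong to a larger framework.
Building on Reading's Cambrian lattices and $c$-sortable elements
\cite{Rea06,Rea07a,Rea07b}, Hohlweg, Lange, and Thomas \cite{HLT11} attached to
each Coxeter element $c$ a family of permutations, the \emph{$c$-singletons}.
The family of Davis and Sagan is the case $c=s_1s_2\cdots s_n$. Banaian,
Chepuri, Gunawan, and Pan \cite{BCGP26a} introduced the \emph{$c$-Birkhoff
polytope} $\bir(c)$ spanned by the $c$-singletons, and they settled the question
by proving the following result, which appears below as
Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Main Theorem} (\cite{BCGP26a})\textbf{.}
Let $c$ be any Coxeter element of the symmetric group, and let $H$ be the heap
of the $c$-sorting word of the longest permutation $w_0$. Then $\bir(c)$ and the
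order polytope $\ord(H)$ are unimodularly equivalent.
\medskip

The proof in \cite[Sections 4--6]{BCGP26a} constructs a map from $\bir(c)$ to
$\ord(H)$. It derives several families of linear relations on $\bir(c)$ from
pattern avoidance, uses them to show that a coordinate projection preserves the
lattice, and then uses the shape of $H$ to match the projected vertices with
those of $\ord(H)$. The type $B$ sequel \cite{BCGP26b} builds on this
projection. We know of no other proof.

In this paper we go in the opposite direction, where the map has a one-line
formula. Each $x\in H$ determines a matrix $M_x$ with four nonzero entries, and
$t\mapsto \Id+\sum_x t_xM_x$ sends $\ord(H)$ onto $\bir(c)$
(Lemma~\ref{lem:affine}). The first nonzero entries of the matrices $M_x$ all
equal $-1$, and they lie in different positions (Lemma~\ref{lem:distinct}), so
this map is unimodular. We need no relations on $\bir(c)$, no pattern avoidance,
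and no description of the shape of $H$. From Cambrian theory we quote only two
facts, both also taken as background in \cite{BCGP26a}: $w_0$ is $c$-sortable,
and the $c$-singletons are the prefixes of its $c$-sorting word up to
commutation. As a by-product, Proposition~\ref{prop:forest} answers
\cite[Question~8.1]{BCGP26a} on arbitrary reduced words. Work on such a
generalization was announced in the talk abstract \cite{Gun25}.

Several ingredients have antecedents. Labeling the elements of a heap by the
pairs of values that they swap is classical; see \cite{GR08} and
\cite[Sections 1--2]{RT25}. Special cases of the additivity in
Lemma~\ref{lem:affine} occur in \cite[Section~6.3]{BCGP26a}, and that paper also
obtains unimodularity from a coordinate projection and a triangular matrix,
with a different choice of coordinates. For $w_0$, the behavior described in
Lemma~\ref{lem:distinct} is implicit in the descriptions of $c$-singletons by
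patterns \cite{Rea06} and by pseudolines \cite{LL20}; we deduce it directly
from the definition of sortability.

Sections~\ref{sec:heaps} and~\ref{sec:polytopes} set up notation for heaps,
$c$-singletons, and polytopes. Section~\ref{sec:proof} contains the proof.
Section~\ref{sec:examples} works out examples, and Section~\ref{sec:future}
poses two questions.

\section{Background: Heaps of $c$-singletons}\label{sec:heaps}

Let $A_n$ be the symmetric group on $\{1,\dots,n+1\}$, let $s_k$ be the
transposition of $k$ and $k+1$, and let $w_0=(n+1)\,n\cdots 1$. In one-line
notation, $ws_k$ is obtained from $w$ by swapping the values in positions $k$
and $k+1$. A word $\ba=[a_1\cdots a_\ell]$ is a \emph{reduced word} for $w$ if
$w=s_{a_1}\cdots s_{a_\ell}$ with $\ell$ as small as possible, in which case
$\ell$ is the number of inversions of $w$.

We read a reduced word as a sequence of \emph{steps} $1,\dots,\ell$ applied to
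the identity permutation. Step $x$ swaps the values in positions $a_x$ and
$a_x+1$. We write $p_x$ for the value that \emph{moves right} and $q_x$ for the
value that \emph{moves left}. Since the word is reduced, every step creates an
inversion. Hence
\begin{equation}\label{eq:reduced}
p_x<q_x \text{ for all $x$, and no pair of values is swapped twice.}
\end{equation}

A \emph{commutation move} exchanges two adjacent letters of a word that differ
by at least $2$. The words reachable from $\ba$ by such moves form its
\emph{commutation class}. We let each step keep its name $x$ when its letter is
moved.

\subsection{Heaps}

For the general theory of heaps we refer to \cite{Vie86,Ste96}.

\begin{definition}
The \emph{heap} $\heap(\ba)$ is the partial order on $\{1,\dots,\ell\}$
generated by the relations $x\prec y$ for $x<y$ with $|a_x-a_y|\le 1$. For an
order ideal $I=\{x_1<\dots<x_m\}$ of $\heap(\ba)$, put
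$w_I=s_{a_{x_1}}\cdots s_{a_{x_m}}$.
\end{definition}

The next lemma is standard.

\begin{lemma}\label{lem:prefix}
Let $\ba$ be a reduced word.
\begin{enumerate}
\item For each order ideal $I$ of $\heap(\ba)$, commutation moves can bring the
steps in $I$, in increasing order, to the front of $\ba$.
\item Every prefix of a word in the commutation class of $\ba$ has product
$w_I$ for some order ideal $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $y<x$ with $x\in I$ and $y\notin I$, then $|a_x-a_y|\ge2$. So the steps
in $I$ can be moved to the front one at a time.

(2) Commutation moves preserve the relative order of any two steps $x,y$ with
$|a_x-a_y|\le1$. So the steps of a prefix form an order ideal $I$, and any two
of them that are out of increasing order commute.
\end{proof}

\subsection{$c$-sorting words and $c$-singletons}

A \emph{Coxeter element} is a product $c=s_{c_1}\cdots s_{c_n}$, where
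$c_1,\dots,c_n$ is an ordering of $1,\dots,n$. Fix this ordering and let
\[
c^\infty=c_1\cdots c_n\mid c_1\cdots c_n\mid\cdots .
\]
Following \cite{Rea07a}, consider the subwords of $c^\infty$ that are reduced
words for $w$. The one whose sequence of positions is lexicographically
smallest is the \emph{$c$-sorting word} $\sort(w)$. Let $K_j$ be the set of
letters that it takes from the $j$th copy of $c_1\cdots c_n$. Then $w$ is
\emph{$c$-sortable} if $K_1\supseteq K_2\supseteq\cdots$, that is, if
\begin{equation}\label{eq:skip}
\text{once $\sort(w)$ skips a copy of a letter in $c^\infty$, it uses no later
copy of that letter.}
\end{equation}

\begin{proposition}[{\cite[Corollary 4.4]{Rea07a}}]\label{prop:w0}
The permutation $w_0$ is $c$-sortable for every $c$.
\end{proposition}

Among the $c$-sortable permutations weakly below $v$ in the right weak order
there is a largest one, $\pi^c_\downarrow(v)$ \cite{Rea07b}. A
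\emph{$c$-singleton} is a permutation $w$ with
$(\pi^c_\downarrow)^{-1}(w)=\{w\}$. We use this notion only through the
following description, which is sometimes taken as the definition (for example
in \cite{BCGP26b}).

\begin{theorem}[{\cite[Theorem 2.2]{HLT11}}]\label{thm:HLT}
The $c$-singletons are exactly the products of the prefixes of the words in the
commutation class of $\sort(w_0)$.
\end{theorem}

\section{Background: polytopes}\label{sec:polytopes}

\subsection{Order polytopes}

The \emph{order polytope} of a poset $H$ on $\{1,\dots,\ell\}$ is
\[
\ord(H)=\{t\in[0,1]^\ell \mid t_x\ge t_y \text{ whenever } x\prec y\}.
\]
It has dimension $\ell$, and it is the convex hull of the indicator vectors
$\mathbf 1_I$ of the order ideals $I$ of $H$ \cite[Section~1]{Sta86}.

\subsection{$c$-Birkhoff polytopes}

Let $e_1,\dots,e_{n+1}$ be the standard column vectors. The permutation matrix
$X(w)$ is the matrix whose $i$th row is $e_{w(i)}^T$.

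\begin{definition}[\cite{BCGP26a}]
The \emph{$c$-Birkhoff polytope} is
$\bir(c)=\operatorname{conv}\{X(w)\mid w\text{ is a $c$-singleton}\}$. For a
reduced word $\ba$, let
$B(\ba)=\operatorname{conv}\{X(w_I)\mid I\text{ is an order ideal of }\heap(\ba)\}$.
\end{definition}

Lemma~\ref{lem:prefix} and Theorem~\ref{thm:HLT} give
\begin{equation}\label{eq:birk}
\bir(c)=B(\sort(w_0)).
\end{equation}

\subsection{Unimodular equivalence of polytopes}

Integral polytopes $P$ and $Q$ are \emph{unimodularly equivalent} if some
affine map restricts both to a bijection $P\to Q$ and to a bijection between
the integer points of their affine spans. Call an affine map \emph{integral} if
its linear part and its constant term have integer entries.

\begin{remark}\label{rem:inverse}
If $\Phi\colon\R^\ell\to\R^m$ and $\Psi\colon\R^m\to\R^\ell$ are integral affine
maps and $\Psi\circ\Phi$ is the identity, then every integral polytope
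$P\subset\R^\ell$ is unimodularly equivalent to $\Phi(P)$. Indeed, $\Phi$ and
$\Psi$ restrict to mutually inverse bijections between the two polytopes and
between their affine spans, and both send integer points to integer points.
\end{remark}

\section{Unimodular equivalence}\label{sec:proof}

\subsection{An affine map}

Let $\ba=[a_1\cdots a_\ell]$ be a reduced word. Define matrices $M_x$ and an
integral affine map $\Phi\colon\R^\ell\to\R^{(n+1)\times(n+1)}$ by
\begin{equation}\label{eq:Phi}
M_x=(e_{a_x}-e_{a_x+1})(e_{q_x}-e_{p_x})^T,
\qquad
\Phi(t)=\Id+\sum_{x=1}^{\ell}t_xM_x .
\end{equation}
Thus $M_x$ is the change in the permutation matrix caused by step $x$. It has
the submatrix $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$ in
rows $a_x,a_x+1$ and columns $p_x<q_x$, and it is zero elsewhere.

\begin{lemma}\label{lem:affine}
For every order ideal $I$ of $\heap(\ba)$ we have $\Phi(\mathbf 1_I)=X(w_I)$.
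Consequently, $\Phi$ maps $\ord(\heap(\ba))$ onto $B(\ba)$.
\end{lemma}

\begin{proof}
A commutation move exchanges two consecutive steps that act on disjoint pairs
of positions, so it does not affect which values any step moves right and
left. Hence step $x$ adds the same matrix $M_x$ to the permutation matrix in
every word of the commutation class. By Lemma~\ref{lem:prefix}(1), one of these
words begins with the steps in $I$ in increasing order. Performing these steps
gives $X(w_I)=\Id+\sum_{x\in I}M_x$. The second statement follows by taking
convex hulls.
\end{proof}

\subsection{Right moves in a $c$-sorting word}

The next lemma says that no value moves right from the same position twice. It
is the only place where sortability is used.

\begin{lemma}\label{lem:distinct}
If $\ba$ is the $c$-sorting word of a $c$-sortable permutation, then the pairs
$(a_x,p_x)$, for $1\le x\le\ell$, are distinct.
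\end{lemma}

\begin{proof}
Suppose that a value $p$ moves right at step $x$, and that its next move, at
step $y$, is to the left. We claim that $p$ never moves right again.

Put $k=a_x$. Between steps $x$ and $y$ the value $p$ rests in position $k+1$, so
$a_y=k$ and no step between them has the letter $k+1$. If $k<n$, then
$c^\infty$ has a copy of $k+1$ between any two copies of $k$, so a copy of $k+1$
was skipped between steps $x$ and $y$. By \eqref{eq:skip}, no step after $x$ has
the letter $k+1$. This holds trivially if $k=n$. Therefore the set of values in
the first $k+1$ positions never changes after step $x$, and $p$ can be swapped
only with other members of this set. Immediately after step $x$, all of them lie
to the left of $p$. By \eqref{eq:reduced}, each is swapped with $p$ at most once,
so every such swap moves $p$ left. This proves the claim.

It follows that no left move of $p$ occurs between two right moves of $p$. The
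right moves of $p$ therefore start from strictly increasing positions.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
For every Coxeter element $c$ of $A_n$, the polytopes $\bir(c)$ and
$\ord(\heap(\sort(w_0)))$ are unimodularly equivalent.
\end{theorem}

\begin{proof}
Let $\ba=\sort(w_0)$. By Lemma~\ref{lem:affine} and \eqref{eq:birk}, $\Phi$ maps
$\ord(\heap(\ba))$ onto $\bir(c)$. By Remark~\ref{rem:inverse}, it suffices to
find an integral affine left inverse of $\Phi$.

Order the positions of a matrix lexicographically, that is, row by row. The
first nonzero entry of $M_x$ is the $-1$ in position $(a_x,p_x)$. These $\ell$
positions are distinct by Proposition~\ref{prop:w0} and
Lemma~\ref{lem:distinct}. Let $\pi\colon\R^{(n+1)\times(n+1)}\to\R^\ell$ be the
coordinate projection $\pi(Y)_x=Y(a_x,p_x)$. The linear part of the integral
affine map $\pi\circ\Phi$ has $(x,y)$ entry $M_y(a_x,p_x)$. This entry is $-1$
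if $x=y$, and it is $0$ if $(a_x,p_x)$ precedes $(a_y,p_y)$. So, when the steps
are listed in the order of the positions $(a_x,p_x)$, the linear part is
triangular with diagonal entries $-1$. Hence $\pi\circ\Phi$ has an integral
affine inverse, and $\Psi=(\pi\circ\Phi)^{-1}\circ\pi$ is the required left
inverse.
\end{proof}

The normalized volume of an order polytope is the number of linear extensions
of the poset \cite[Corollary~4.2]{Sta86}, so we also recover the volume formula
of \cite{BCGP26a}.

\begin{corollary}
The normalized volume of $\bir(c)$ equals the number of linear extensions of
$\heap(\sort(w_0))$.
\end{corollary}

This completes the proof of the Main Theorem. Since Lemma~\ref{lem:affine}
holds for every reduced word, we can also answer
\cite[Question~8.1]{BCGP26a}. For $1\le k\le n$, let $G_k(\ba)$ be the graph on
$\{1,\dots,n+1\}$ with an edge $\{p_x,q_x\}$ for each step $x$ with $a_x=k$.

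\begin{proposition}\label{prop:forest}
Let $\ba$ be any reduced word. Then $B(\ba)$ and $\ord(\heap(\ba))$ are
unimodularly equivalent if and only if every $G_k(\ba)$ is a forest.
\end{proposition}

\begin{proof}
If $G_k(\ba)$ has a cycle, then a signed sum of the vectors $e_{q_x}-e_{p_x}$
along the cycle vanishes, and so does the same signed sum of the matrices
$M_x$. By Lemma~\ref{lem:affine}, $\dim B(\ba)<\ell=\dim\ord(\heap(\ba))$.

Suppose instead that every $G_k(\ba)$ is a forest. Fix a step $x$ and put
$k=a_x$. Delete the edge $\{p_x,q_x\}$ from $G_k(\ba)$, and let $S_x$ be the
vertex set of the component containing $q_x$. Then $p_x\notin S_x$, and every
other edge of $G_k(\ba)$ has both or neither of its ends in $S_x$. By
\eqref{eq:Phi}, the first $k$ rows of $\Phi(t)-\Id$ sum to
$\sum_{y:\,a_y=k}t_y(e_{q_y}-e_{p_y})^T$. Adding up the coordinates in $S_x$
gives
\begin{equation}\label{eq:inverse}
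t_x=\sum_{i=1}^{a_x}\ \sum_{j\in S_x}\bigl(\Phi(t)-\Id\bigr)(i,j).
\end{equation}
So $\Phi$ has an integral affine left inverse, and Lemma~\ref{lem:affine} and
Remark~\ref{rem:inverse} apply.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Tamari orientation}

Let $c=s_1s_2\cdots s_n$, the case of Davis and Sagan. Then
\[
\sort(w_0)=[1\cdots n\mid 1\cdots(n-1)\mid\cdots\mid 1].
\]
The $p$th block carries the value $p$ to the right past $p+1,\dots,n+1$, so its
letter $k$ swaps $p$ and $p+k$. Write $t_{k,p}$ for the corresponding
coordinate. The components of $G_k$ are paths on the residue classes modulo
$k$, and by \eqref{eq:inverse} the equivalence sends $Y\in\bir(c)$ to the point
with coordinates
\[
t_{k,p}=\sum_{i=1}^{k}\bigl(Y(i,p+k)+Y(i,p+2k)+\cdots\bigr),
\]
where the column indices run up to $n+1$. For $n=3$ this agrees with the matrix
computed in \cite[Section~7.1]{BCGP26a}.

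\subsection{Bipartite orientation}

Let $c=s_1s_3s_2$, so that $\sort(w_0)=[132\mid132]$. The six steps are
\[
1234\to2134\to2143\to2413\to4213\to4231\to4321,
\]
and the pairs $(a_x,p_x)$ are $(1,1),(3,3),(2,1),(1,2),(3,1),(2,2)$. With the
entries in these positions boxed,
\[
\Phi(t)=
\begin{pmatrix}
\boxed{1-t_1} & \boxed{t_1-t_4} & 0 & t_4\\[3pt]
\boxed{t_1-t_3} & \boxed{1-t_1+t_4-t_6} & t_6 & t_3-t_4\\[3pt]
\boxed{t_3-t_5} & t_6 & \boxed{1-t_2+t_5-t_6} & t_2-t_3\\[3pt]
t_5 & 0 & t_2-t_5 & 1-t_2
\end{pmatrix}.
\]
Reading the boxed entries row by row recovers $t_1,t_4,t_3,t_6,t_5,t_2$ in turn,
without division.

\subsection{A word with a cycle}

For $\ba=[2123243212]$, it is shown in \cite[Example~8.2]{BCGP26a} that
$B(\ba)$ has smaller dimension than $\ord(\heap(\ba))$. The five steps with the
letter $2$ swap the pairs $\{2,3\}$, $\{1,2\}$, $\{2,4\}$, $\{4,5\}$, $\{3,4\}$.
Thus $G_2(\ba)$ contains the triangle on $\{2,3,4\}$, which accounts for the
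failure.

\section{Future Work}\label{sec:future}

The graphs $G_k(\ba)$ depend only on the commutation class of $\ba$, so
Proposition~\ref{prop:forest} suggests an enumerative problem.

\begin{question}
For how many commutation classes of reduced words of $w_0\in A_n$ is every
$G_k$ a forest?
\end{question}

For the remaining classes, Lemma~\ref{lem:affine} still presents $B(\ba)$ as an
affine image of an order polytope.

\begin{question}
When some $G_k(\ba)$ has a cycle, can the facets or the volume of $B(\ba)$ be
described in terms of the heap and these graphs?
\end{question}

\end{document}
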